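\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\f}{\begin{equation}}
\newcommand{\ff}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\centerline{\LARGE Local observables and the range of the Hamiltonian}
\medskip
\centerline{\LARGE constraint in loop quantum gravity}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip
\centerline{ABSTRACT}
\medskip

Smolin argued that the solutions of Thiemann's Hamiltonian constraint break up into independent regions. Thiemann and Varadarajan showed that his argument fails when nodes are joined by several links. They found propagating solutions in an abelian model, and conjectured that these exist also for $SU(2)$. We construct such solutions in the Lorentzian $SU(2)$ theory, on chains of any length. We also prove that Smolin's conclusion survives their existence. On every four-valent graph in general position, and on many graphs of higher valence, there is a complete set of Dirac observables each of which involves one node and its nearest neighbors. Observables attached to nodes that do not share a multiple link commute. The reason is that an explicit, invertible, nearest neighbor transformation removes the coupling between the constraints at different nodes. The construction covers any number of added arcs and needs no information about the spectrum of the volume. It assumes a stated convention for segments of vanishing spin and, in the Lorentzian case, symmetric ordering of the two extrinsic curvatures.

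\section{Introduction}

In general relativity the Hamiltonian constraint ties distant regions together. A change of the mass inside a ball must show up in the geometry outside it. Nor does a closed vacuum universe have Dirac observables that are integrals of local functions of the canonical data \cite{torre}. It is natural to ask whether a proposed quantum constraint is equally rigid.

Smolin \cite{smolin} put this question to Thiemann's constraint \cite{qsd1,qsd2}, which acts by adding small arcs near the nodes of a spin network. He argued that each node can be dressed with arcs independently of the others, so that there are infinitely many commuting local observables and no long ranged correlations. He argued further that a natural $ADM$ energy is unbounded below. He presented these as physical arguments rather than proofs. They led to studies of less local constraints \cite{neville} and of propagation in model systems \cite{mv}.

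The closest work to ours is that of Thiemann and Varadarajan \cite{tv}, who found a gap in the argument. When two links join the same two nodes, an arc added at one end may be diffeomorphic to an arc added at the other. A state then has more than one parent, and the equations at the two nodes are coupled. With $SU(2)$ replaced by $U(1)^3$, they constructed solutions with one arc that propagate and are generically not normalizable. They expected the same for $SU(2)$, but left the proof open because the volume operator could not be diagonalized. The action of the $SU(2)$ constraint at a four-valent node has been studied by recoupling theory and numerically \cite{atz,guedes}. To our knowledge the effect of the coupling on the solution space has remained unknown.

We obtain three results. The first is that the solution space factorizes over clusters of nodes connected by multiple links. This is what Smolin's argument yields once its missing hypothesis is supplied. Since a cluster may fill all of space, it does not answer the objection of \cite{tv}.

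The second result is the main one. Inside a cluster, subject to a condition on the tangents at its nodes, the coupling can be removed by a change of variables of range one. It follows that the local Dirac observables are \emph{complete}. This is stronger than the claim of \cite{smolin}, and it holds where the argument given there fails.

The third result is that propagating $SU(2)$ solutions exist, as expected in \cite{tv}. By the second result they are sums of solutions that each involve two adjacent nodes at most.

Section 2 fixes the setting. The first two results are proved in section 3, and the third in section 4. In section 5 we examine our conventions, non-normalizable solutions, and the loopholes suggested in \cite{smolin}.

\section{The constraint as an operator that adds arcs}

\subsection{Preliminaries concerning dressed graphs}

Fix a finite embedded graph $\gamma$, the \emph{skeleton}. Its vertices and edges will be called \emph{nodes} and \emph{links}. The tangents at each node span three dimensions, and each link joins two different nodes. As in \cite{tv} we exclude graph symmetries: no orientation preserving diffeomorphism permutes or reverses the links.

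A \emph{pair} at a node $v$ is a set $p=\{a,b\}$ of two links at $v$ whose tangents are not collinear. It is \emph{shared} if $a$ and $b$ lead to the same node, and \emph{private} otherwise. Two nodes are \emph{partners} if more than one link joins them. A \emph{cluster} is a connected component of this relation.

Thiemann's prescription assigns to a pair at $v$ an arc from $a$ to $b$. Its endpoints, or \emph{feet}, lie closer to $v$ than any earlier ones. They are planar vertices, at which the constraint does not act, and they divide the links into \emph{segments}. We use the following property of the prescription \cite{qsd1}. The arc is determined by the germ of the graph at $v$, it may be placed in an arbitrarily small ball around $v$, and the diffeomorphism class of the new graph depends only on the old class and on $(v,p)$.

A \emph{dressed graph} is one obtained from $\gamma$ by finitely many such steps. Erasing any arc gives another dressed graph, namely the one obtained by omitting that step.

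To each class of dressed graphs we associate the polynomial functions of its holonomies that have spin $1/2$ on every arc and are gauge invariant at the feet. At each node we require for now only that the incident spins add up to an integer. Let $\cal D$ be the algebraic orthogonal sum of these spaces, with the Haar inner product. States without arcs will be called \emph{bare}.

We adopt the convention that a segment remains part of the graph when its spin is zero. In section 5.1 we show that this has no effect on states of sufficiently large spin.

Two kinds of operators act on $\cal D$. The first kind is generated by the operators $\rho_v(g_1,\dots,g_n)$, which multiply the holonomy of the $k$'th link, at its end $v$, by $g_k^{-1}$. Whenever we speak of the algebra generated by some operators, we include every operator that agrees with a polynomial in them on each finite dimensional subspace. If two sets of generators commute, so do the algebras. The elements of the algebra generated by the $\rho_v$ are the \emph{node operators} at $v$. They preserve the spins next to $v$ and act arbitrarily on the corresponding magnetic indices. Among them are the angular momenta $J_k$, the volume $V_v$, and the projector $G_v$ on states gauge invariant at $v$.

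The second kind adds an arc. If $h_p$ is the holonomy around the new loop based at $v$, set
\f
x_p^0\phi=\tr(h_p)\,\phi ,\qquad x_p^i\phi=\sqrt{-1}\,\tr(h_p\sigma^i)\,\phi\quad(i=1,2,3).
\ff
The four functions are an orthonormal basis of the spin $1/2$ functions of the new arc. Hence $\cal D$ is spanned by products of $x$'s applied to bare states. The adjoint $x_p^{\mu\dagger}$ vanishes on graphs that do not arise by adding an arc for $(v,p)$. On the others it removes that arc, by integrating its holonomy against the same function. Moving $\rho_v$ through $x_p^\mu$ only mixes the four values of $\mu$.

If two pairs at $v$ have a link in common, then
\f
x_p^{\mu\dagger}x_{p'}^{\nu}=\delta_{pp'}\delta^{\mu\nu}. \label{orth}
\ff
Indeed, for $p\neq p'$ the first arc met along the common link leads to different links in the two graphs.

Now let $p$ be a pair at $v$ and $p'$ a pair at $w\neq v$. The arcs are added in disjoint balls, so $x_p$ commutes with $x_{p'}$ and with $\rho_w$. If $p$ and $p'$ are different sets of links, then also
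\f
[x_p^\mu ,x_{p'}^{\nu\dagger}]=0. \label{cross}
\ff
To see this, note that the arc added by $x_p$ cannot be the one removed by $x_{p'}^\dagger$. If the latter is removable before the addition it is removable afterwards, because additions commute. The converse follows by erasing the added arc. Finally, the function by which $x_p$ multiplies does not depend on the holonomy being integrated. The failure of (\ref{cross}) for a shared pair is the non-unique parentage of \cite{tv}.

We need three algebras at each node. Let ${\cal B}_v$ be generated by the node operators and by $x_p,x_p^\dagger$ for private $p$. Let ${\cal L}_v$ include in addition $x_p^\dagger$ for shared $p$. Let ${\cal A}_v$ include in addition $x_p$ for shared $p$. For $v\neq w$ the relations above and their adjoints give
\f
[{\cal B}_v,{\cal A}_w]=0,\qquad [{\cal L}_v,{\cal L}_w]=0,\qquad
[{\cal A}_v,{\cal A}_w]=0\ \mbox{ unless $v,w$ are partners}. \label{comm}
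\ff

\subsection{The form of the constraint}

Let $h_k$ be the holonomy of an initial piece of link $k$. The triad operator is
\f
\hat e_k=h_k[h_k^{-1},V_v]=e_k^0+\sum_i e_k^i\sigma^i .
\ff
Conjugation by $h_k$ replaces $J_k$ by $J_k+\sigma/2$, so the $e_k^\mu$ are node operators. Let $\epsilon(a,b,k)\in\{0,\pm1\}$ be the orientation of three tangents. Up to a non-zero constant, the Euclidean constraint \cite{qsd1} is $\sum\epsilon(a,b,k)\tr[(h_{ab}-h_{ab}^{-1})\hat e_k]$. Since $h_{ab}-h_{ab}^{-1}$ is traceless, we may write it as
\f
H^E_v=\sum_{p=\{a,b\}}\ \sum_{k,i}\epsilon(a,b,k)\,x_p^i\,e_k^i . \label{HE}
\ff
We call $\epsilon_p=(\epsilon(a,b,k))_k$ the \emph{row} of $p$. Let $U\subset\mathbb{C}^n$ be the span of the rows, and put ${\cal U}=U\otimes\mathbb{C}^3\otimes{\cal D}$. Let $e:{\cal D}\to{\cal U}$ send $\phi$ to the orthogonal projection of $(e_k^i\phi)_{k,i}$ on $\cal U$. Then
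\f
H^E_v=Ye,\qquad Yf=\sum_{p,i}x_p^i\,(\epsilon_p\cdot f^i)=Y_{\rm pr}f+Y_{\rm sh}f, \label{Y}
\ff
where the two terms contain the private and the shared pairs. All dependence on the volume operator is in $e$.

The Lorentzian constraint adds a multiple of $\sum\epsilon(a,b,k)\tr(\kappa_a\kappa_b\hat e_k)$, where $\kappa_a=h_a[h_a^{-1},K]$ and $K\propto[V_v,H_v^E]$. Each matrix entry of $\kappa_a$ is a sum of terms with one $x$ and a node operator. We order the entries of $\kappa_a$ and $\kappa_b$ symmetrically. The coefficient of $\epsilon(a,b,k)e_k^0$ is then symmetric in $a,b$, so $e_k^0$ drops out and
\f
H_v=(Y+\Theta)\,e. \label{H}
\ff
Here $\Theta$ is gauge covariant, and each of its terms is a product of two $x$'s and a node operator. Nothing more about $\Theta$ will be used, so the Immirzi parameter is arbitrary. The Euclidean theory has $\Theta=0$.

A gauge invariant $\phi\in{\cal D}$ defines a diffeomorphism invariant distribution, which must annihilate the range of the constraint for every lapse. The space of finite solutions is therefore
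\f
{\cal P}=\{\phi\in{\cal D}:\ G_v\phi=\phi,\ \ H_v^\dagger\phi=0\ \mbox{ for all }v\}.
\ff
By a Dirac observable we mean, as for the change operators of \cite{smolin}, a linear operator that takes solutions to solutions.

\section{The range of the constraint}

\subsection{Different clusters are independent}

\noindent{\bf Result 1.} {\it For any skeleton,
\f
{\cal D}=\bigoplus_j\bigotimes_C{\cal D}_C(j),\qquad
{\cal P}=\bigoplus_j\bigotimes_C{\cal P}_C(j), \label{factor}
\ff
where $C$ runs over the clusters and $j$ over the spins on the links between different clusters. For $v\in C$ the algebra ${\cal A}_v$ acts only on the factor ${\cal D}_C(j)$.}
\medskip

The bare states factorize in this way by the Peter--Weyl theorem. Let $W,W'$ be products of $x$'s at nodes of $C$. If $W$ is the longer, $W^\dagger W'$ annihilates bare states. If they have equal length, it multiplies bare states by the bare function $W^\dagger W'1$. By (\ref{comm}) this function is invariant under $\rho_w$ for all $w\notin C$, so it depends only on links inside $C$. Thus, for bare product states $\psi,\psi'$,
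\f
\Big\langle\prod_CW_C\,\psi,\ \prod_CW'_C\,\psi'\Big\rangle=\prod_C\langle\psi_C,W_C^\dagger W'_C\,\psi'_C\rangle ,
\ff
where a factor is zero if the lengths differ. Define ${\cal D}_C(j)$ as the span of the symbols $W_C\psi_C$ with this inner product, modulo null vectors. This gives the first decomposition. Additions of arcs and node operators act on their own factor, and hence so do their adjoints. The second decomposition follows because the common kernel of operators on different tensor factors is the product of their kernels. Only the fact that $H_v\in{\cal A}_v$ was used, so any factor ordering is allowed here.

We now work in one factor ${\cal D}_C(j)$. Call two assignments of spins to the links inside $C$ equivalent if they are connected by a chain of non-zero bare matrix elements of operators $W^\dagger W'$. A \emph{sector} is the span of the $W\psi$ with the spins of $\psi$ in one class. Sectors are mutually orthogonal and are invariant under every ${\cal A}_v$. Propagation therefore never leads out of a sector.

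The ${\cal A}_v$ with $v\in C$ together act irreducibly on each sector. For if $\phi\neq0$ and its largest number of arcs is $m$, some $W$ of length $m$ makes $W^\dagger\phi$ a non-zero bare state. Node operators then produce all bare states with one assignment of spins. The operators $W^\dagger W'$ lead to the equivalent assignments, and the $x$'s produce the rest of the sector.

\subsection{Nodes that absorb}

Our plan is to cancel whatever reaches a node through a shared pair by means of private arcs, which no other node can remove. This requires enough private pairs.

Call a node \emph{absorbing} if it has a private pair and if, for every private pair $\{a,b\}$, the rows of the private pairs containing $a$ or $b$ span $U$. Say that a node is in \emph{general position} if every three of its tangents are independent.

\medskip
\noindent{\bf Lemma 1.} {\it Suppose that at most two links join $v$ to any other node. Then $v$ is absorbing if it is (i) four-valent and in general position, (ii) six-valent with tangents along the two directions of three independent axes, or (iii) of odd valence $n\geq5$ and in general position.}
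\medskip

Each link belongs to at most one shared pair, so private pairs exist in all three cases. Let $\{a,b\}$ be private, and let $f\in\mathbb{C}^n$ be annihilated by the rows of the private pairs containing $a$ or $b$. We must show that every row annihilates $f$.

(i) Write $\epsilon(a,b,c)=\sum_d\varepsilon_{abcd}s_d$ with $s_d=\pm1$, and put $F_k=s_kf_k$. The row of a pair gives $\pm(F_c-F_d)$, where $c,d$ are the other two links. Take $\{a,b\}=\{1,2\}$, so that $F_3=F_4$. One of $\{2,3\},\{2,4\}$ is private, which makes $F_1$ equal to this value. The same holds for $F_2$.

(ii) The row of a pair gives the difference of $f$ on the two links of the third axis. The pair $\{a,b\}$ supplies one of the three differences. Each of $a,b$ forms a private pair with a link on the remaining axis, and these supply the other two.

(iii) Let $a'$ be the link that forms a shared pair with $a$, if there is one. Project the other tangents along that of $a$. Reverse some of them so that they lie in a half plane, and order them by angle with $a'$ first. Then $\epsilon(a,c,k)=\pm s_cs_k\,{\rm sgn}(k-c)$ for certain signs $s_k$. Comparing consecutive private rows gives $f_c=\pm f_{c+1}$. So all $f_k$ with $k\notin\{a,a'\}$ agree up to sign, and likewise for $k\notin\{b,b'\}$. The two excluded sets are disjoint, and some link lies in neither. Hence $f_k=\pm z$ for all $k$. Now $\epsilon_{ab}\cdot f$ is a sum of an odd number of terms $\pm z$, so $z=0$.

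\medskip
\noindent{\bf Lemma 2.} {\it At an absorbing node $Y_{\rm pr}$ is injective on $\cal U$.}
\medskip

This does not follow from (\ref{orth}) alone, because arcs on disjoint pairs may give the same graph in either order. We use a leading term argument. Let $U_a\subset U$ be the subspace annihilated by the rows of the private pairs containing $a$. Absorption says that $U_a\cap U_b=0$ for each private pair $\{a,b\}$.

Fix a private pair $\{a,b_0\}$, and write $Y_{\rm pr}=Y_a+Y'$, where $Y_a$ contains the pairs that include $a$. Given $f\neq0$, write $f=f'+f''$, with $f''$ valued in $U_a$ and $f'$ in a complement. Then $Y_af''=0$. Grade states by the number of feet on $a$, and let $d$ be the largest integer for which $f'_{d-1}$ or $f''_d$ is non-zero. The part of $Y_{\rm pr}f$ of degree $d$ is
\f
Y_af'_{d-1}+Y'f''_d. \label{lead}
\ff
If $f''_d=0$, this is non-zero by (\ref{orth}).

Otherwise, sort graphs into classes. A graph is in class $b$ if the first arc met along $a$ from $v$ ends on $b$, with $\{a,b\}$ a private pair at $v$. All remaining graphs are put in class $b_0$. The operator $Y'$ preserves classes. Choose a class $b$ in which $f''_d$ has a non-zero component, and let $u$ be the part of that component with the most feet on $b$. The vector
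\f
\xi=\sum_{c\neq a,\ \{b,c\}\ {\rm private}}\ \sum_i x^i_{bc}\,(\epsilon_{bc}\cdot u^i)
\ff
is non-zero by (\ref{orth}), since $U_a\cap U_b=0$. It is orthogonal to the rest of $Y'f''_d$, which lies in other classes or has fewer feet on $b$. It is orthogonal to the range of $x_{ab}$ by (\ref{orth}), and to the ranges of the other terms of $Y_a$ because of its class. So (\ref{lead}) has inner product $\|\xi\|^2>0$ with $\xi$. This proves the lemma.

\subsection{Removing the coupling}

Consider the truncated constraint $Y_{\rm pr}e$, in which the shared arcs and the Lorentzian term are both dropped. It lies in ${\cal B}_v$, so it commutes with every operator at every other node. It thus has exactly the independence assumed in \cite{smolin}. Let ${\cal P}_C^0$ be the space of gauge invariant states annihilated by its adjoint at each node of $C$.

\medskip
\noindent{\bf Result 2.} {\it Let all nodes of a cluster $C$ be absorbing.
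\begin{itemize}
\item[(a)] There are commuting, invertible, gauge invariant operators $S_v\in{\cal L}_v$ such that $S=\prod_{v\in C}S_v$ maps ${\cal P}_C^0$ onto ${\cal P}_C$.
\item[(b)] For each $v$ there is an algebra ${\cal O}_v$ of Dirac observables, built from operators at $v$ and its partners. For $v\neq w$, the algebras ${\cal O}_v$ and ${\cal O}_w$ commute unless $v$ and $w$ are partners.
\item[(c)] These observables are complete. Any linear operator on the solutions in a sector agrees, on any given finite dimensional subspace, with a polynomial in them.
\end{itemize}}

We begin with (a). The operator $Y_{\rm pr}^\dagger Y_{\rm pr}$ preserves the numbers of private and of shared arcs. It also preserves the spins next to every node other than $v$. Spins change by $1/2$ across a foot, and only finitely many dressed graphs have a given number of arcs. The operator is therefore a sum of finite dimensional blocks, which are invertible by Lemma 2. Define
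\f
Z=Y_{\rm pr}(Y_{\rm pr}^\dagger Y_{\rm pr})^{-1},\qquad D=(Y_{\rm sh}+\Theta)^\dagger Z .
\ff
The entries of $Z$ lie in ${\cal B}_v$, and
\f
Y_{\rm pr}^\dagger Z=1,\qquad (Y+\Theta)^\dagger Z=1+D. \label{inv}
\ff
The term $Y_{\rm sh}^\dagger Z$ trades a shared arc for a private one. The term $\Theta^\dagger Z$ adds one private arc and removes two arcs. Each strictly lowers the total number of arcs plus the number of shared arcs.

Let $\Pi$ be the orthogonal projector on the range of $e$. It is a matrix of node operators, and $e^\dagger f=0$ if and only if $\Pi f=0$. Since $\Pi$ does not change graphs, the geometric series for $(1+\Pi D\Pi)^{-1}$ terminates on every vector. We may therefore define
\begin{align}
P_v^0&=1-Z\,\Pi\,Y_{\rm pr}^\dagger\ \in{\cal B}_v, \\
P_v&=1-Z\,\Pi\,(1+\Pi D\Pi)^{-1}\,\Pi\,(Y+\Theta)^\dagger\ \in{\cal L}_v. \label{P}
\end{align}
Both are gauge invariant, as every factor is covariant.

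By (\ref{inv}) we have $\Pi(Y+\Theta)^\dagger P_v=0$ and $P_vZ\Pi=0$. Also $P_v\phi=\phi$ whenever $H_v^\dagger\phi=0$. Thus $P_v$ is an idempotent with range $\ker H_v^\dagger$ and kernel $Z\Pi\,{\cal U}$. In the same way $P^0_v$ is an idempotent with range $\ker(Y_{\rm pr}e)^\dagger$, and it has the same kernel. Hence
\f
P_vP_v^0=P_v,\qquad P_v^0P_v=P_v^0,\qquad (P_v-P_v^0)^2=0 .
\ff
It follows that
\f
S_v=1+P_v-P_v^0
\ff
has inverse $1-P_v+P_v^0$ and satisfies $S_vP_v^0=P_v=P_vS_v$. By (\ref{comm}), $S_v$ commutes with $S_w,P_w$ and $P_w^0$ for $w\neq v$. Therefore $SP_v^0S^{-1}=P_v$ for every $v\in C$, which proves (a). The volume operator enters through $\Pi$ and $\Theta$, and we have not had to compute either.

\subsection{The local observables}

Put $F_v=P_v^0G_v\in{\cal B}_v$. The idempotent $F=\prod_{v\in C}F_v$ has range ${\cal P}^0_C$. By (\ref{comm}) the algebra $F_v{\cal A}_vF_v$ preserves this range. Hence
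\f
{\cal O}_v=S\,(F_v{\cal A}_vF_v)\,S^{-1} \label{O}
\ff
preserves ${\cal P}_C$. In (\ref{O}) all factors $S_w$ cancel except those at $v$ and its partners. The commutation property follows by conjugating (\ref{comm}) with $S$. This proves (b).

For (c) we first construct operators $R_\alpha\in{\cal B}_v$ such that
\f
1=\sum_\alpha R_\alpha^\dagger F_vR_\alpha , \label{res}
\ff
with only finitely many terms non-zero on any vector.

Let $X$ be the product, in some order, of the $x_p^0$ over all private pairs at $v$. It is a gauge invariant isometry. If $x_p^{i\dagger}$, with $p$ private, removes an arc from $X\phi$, it removes the arc supplied by $x_p^0$. The state depends on that arc only through $\tr h_p$, so the integral vanishes. Thus $Y_{\rm pr}^\dagger X=0$ and $P_v^0X=X$. (The use of symmetric loop insertions to solve the Euclidean constraint is familiar from \cite{perez}.)

Next fix a private pair $p$. Contract $x_p^{i_1}\cdots x_p^{i_l}$ with an orthonormal basis of symmetric traceless tensors. This gives a spin $l$ multiplet $y_{lm}$ with $y_{lm}^\dagger y_{lm'}=\delta_{mm'}$. Writing $G_v$ as a group average, we find
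\f
(2l+1)\sum_m y_{lm}^\dagger G_vy_{lm}=(2l+1)\int dg\,\chi_l(g)\,\rho_v(g,\dots,g),
\ff
where $\chi_l$ is the character. The right side projects on total spin $l$ at $v$. As the total spin is an integer, $R_{lm}=\sqrt{2l+1}\,XG_vy_{lm}$ satisfies (\ref{res}).

Now let $\phi\neq0$ and $\phi'$ be elements of ${\cal P}_C^0$ in one sector. By section 3.1, $\phi'$ is a sum of terms $O_1\cdots O_r\phi$, with each $O_i$ in some ${\cal A}_v$. Multiply each product by $F$ on both sides, and insert (\ref{res}) between successive factors that belong to the same node. By (\ref{comm}), the operators $F_v,R_\alpha,R_\alpha^\dagger$ can be moved past everything that belongs to another node. Each term becomes a finite sum of products of elements of the algebras $F_v{\cal A}_vF_v$, applied to $\phi$.

Conjugating with $S$, we see that the ${\cal O}_v$ act irreducibly on the solutions in a sector. An algebra acting irreducibly on a complex vector space of countable dimension commutes only with scalars. By the density theorem it then reproduces any linear map on any finite dimensional subspace \cite{algebra}. This proves (c).

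Results 1 and 2 combine to cover whole graphs. On a cluster of one or two nodes, every linear operator on ${\cal P}_C(j)$ is already local. In a four-valent graph the ends of a triple link form such a cluster, and no node has more than two partners. We conclude:

\medskip
{\it If every cluster of more than two nodes consists of absorbing nodes, the theory has a complete set of nearest neighbor Dirac observables in each sector. This includes all graphs without multiple links. It also includes all four-valent graphs in general position, where each observable involves at most three nodes.}

\section{Propagating solutions for $SU(2)$}

We now show that the coupling we have removed is really present, so that (\ref{factor}) cannot be refined to a separate equation and a separate set of unknowns for each node.

Take a chain of four-valent nodes $v_1,\dots,v_\ell$, with $\ell\geq2$, whose tangents point to the corners of a regular tetrahedron. For $0<r<\ell$, the nodes $v_r$ and $v_{r+1}$ are joined by a pair $p_r$ of links that bound a flat lens meeting nothing else. An arc across the lens slides from one end to the other, as in \cite{tv}. The remaining pairs, $p_0$ at $v_1$ and $p_\ell$ at $v_\ell$, lead to four different nodes. We join these four to each other by six links, knotted differently so as to exclude symmetries.

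\medskip
\noindent{\bf Result 3.} {\it For every $\ell$ there are solutions, with arbitrarily large spins, of the form
\f
\Psi=\sum_{r=0}^{\ell}z_r\Phi_r ,\qquad z_r\neq0, \label{chain}
\ff
where $\Phi_r$ is a spin network with a single arc, on $p_r$. They solve the Euclidean constraint, and the Lorentzian constraint with any ordering of the $\kappa$'s. Any one coefficient determines all the others, so no non-empty proper partial sum is a solution. In $\Phi_r$, the node $v_k$ has non-zero volume exactly when $k\leq r$.}

\subsection{A node that can be solved}

Consider a tetrahedral node with positive spins and $j_4=j_1+j_2+j_3$. It has a single normalized intertwiner $\iota$. Put $t_a=j_a$ for $a\leq3$ and $t_4=-j_4-1$. Then $\sum t_a=-1$ and $J_a^2=t_a(t_a+1)$, and for $a\neq b$
\f
J_a\cdot J_b\,\iota=t_at_b\,\iota,\qquad
(J_a\times J_b)\,\iota=i(t_bJ_a-t_aJ_b)\,\iota . \label{ids}
\ff
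For $a,b\leq3$ the two spins are coupled to their maximum, which gives the first identity. The vector $(t_bJ_a-t_aJ_b)\iota$ has their combined spin lowered by one, and the second identity then follows from $[J_a\cdot J_b,J_a]=iJ_a\times J_b$. The cases with $b=4$ follow from $\sum J_a\iota=0$ and $J_a\times J_a=iJ_a$. These relations are symmetric in the four links, and so are their consequences.

Consider the $2\times2$ matrices with entries in the product of the four representations that are invariant under overall rotations. They form a four dimensional space, spanned by $\iota$ and
\f
L(c)=\sigma\cdot J(c)\,\iota,\qquad J(c)=\sum_{a\leq3}c_aJ_a .
\ff
The $J_a\iota$ with $a\leq 3$ are independent, because their Gram matrix is $t_at_b+t_a\delta_{ab}$.

This space describes the node after an arc is added on $\{a,b\}$, with one matrix index attached to each of the two links. According to the two new inner spins it splits orthogonally into a plane and two lines. On the plane $t_a$ and $t_b$ are both raised by $1/2$. On one line $t_a$ is lowered and $t_b$ raised, and on the other the reverse. Projecting $\iota$ shows that the line with $t_a$ lowered is spanned by
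\f
t_a\iota\pm\sigma\cdot J_a\,\iota , \label{line}
\ff
where the sign depends on which index is attached to $a$.

The volume is a constant times $|Q|^{1/2}$, where
\begin{gather}
Q=q-J_4\cdot N=4q-N\cdot\sum_{a\leq4}J_a,\\
q=J_1\cdot(J_2\times J_3),\qquad N=J_1\times J_2+J_2\times J_3+J_3\times J_1 .\nonumber
\end{gather}
Let $Q_k$ be $Q$ with $J_k$ replaced by $J_k+\sigma/2$. Up to a common constant, which we drop, $\sigma\cdot e_k\iota$ is the traceless part of $|Q_k|^{1/2}\iota$.

We compute $Q_4=Q-\sigma\cdot N/2$. Indices are now cyclic in $1,2,3$, and $d_1=t_2-t_3$. From (\ref{ids}) we have $q\iota=0$ and $N\iota=iJ(d)\iota$. The commutation relations give
\begin{gather*}
[q,J_1]=iJ_1\times(J_2\times J_3),\\
N\times J(c)=-J(c)\times N+i\sum_ac_a\,J_a\times(J_{a+1}-J_{a-1}).
\end{gather*}
Applying (\ref{ids}) again,
\begin{align}
q\,J(c)\iota&=i\sum_{\rm cyc}t_2t_3(c_3-c_2)\,J_1\iota, \label{q}\\
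N\times J(c)\,\iota&=\sum_{\rm cyc}\Big(t_3c_3-t_2c_2-d_1\sum_at_ac_a\Big)J_1\iota .
\end{align}
Since $QJ(c)\iota=4qJ(c)\iota+iN\times J(c)\iota$, we obtain
\begin{gather}
Q_4\iota=-\frac i2L(d),\qquad Q_4L(c)=\frac i2\Big(\sum_at_ad_ac_a\Big)\iota+iL(c'), \label{Q4}\\
c_1'=4t_2t_3(c_3-c_2)+\frac12\Big(t_3c_3-t_2c_2-d_1\sum_at_ac_a\Big).\nonumber
\end{gather}

The operator $Q_k$ is Hermitian and its matrix is purely imaginary. It commutes with the real matrix $\sigma\cdot J_k$, whose eigenspaces have dimensions one and three. Its eigenvalues are therefore $0,0,\pm\lambda_k$, and for $\lambda_k>0$ we have $|Q_k|^{1/2}=\lambda_k^{-3/2}Q_k^2$. Squaring (\ref{Q4}) and using $\lambda_k^2=\frac12\tr Q_k^2$ gives
\begin{align}
e_k\iota&=\lambda_k^{-3/2}\sum_{a\neq k}m_{ak}J_a\iota, \\
m_{ak}&=2t_bt_c(2t_a-t_b-t_c)+\tfrac14(t_at_b+t_at_c-2t_bt_c),\nonumber\\
\lambda_k^2&=\sum_{a\neq k}\Big[t_bt_c(4t_a+\tfrac12)^2+\tfrac12t_a(t_b-t_c)^2\Big].\nonumber
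\end{align}
Here $b,c$ are the two links other than $a,k$. For $k\neq1$ it follows that
\f
\langle\iota,J_1\cdot e_k\iota\rangle=\lambda_k^{-3/2}t_1(m_{1k}+\mu_k),\qquad
\mu_k=\tfrac14\sum_{a\neq k}t_a(t_b-t_c)^2 .
\ff

Let each spin be a fixed positive multiple of a large number $s$, up to $O(1)$. Then all $\lambda_k$ equal $\lambda=4\sqrt{-t_1t_2t_3t_4}$ up to a factor $1+O(1/s)$. Up to $O(s^2)$,
\begin{gather*}
m_{14}-m_{13}=6t_1t_2(t_3-t_4),\qquad \mu_4-\mu_3=-2t_1t_2(t_3-t_4),\\
m_{12}+m_{21}=8t_3t_4(t_1+t_2).
\end{gather*}
Consequently
\begin{align}
\langle\iota,J_1\cdot(e_4-e_3)\iota\rangle&=\lambda^{-3/2}\big[4t_1^2t_2(t_3-t_4)+O(s^3)\big], \label{amp1}\\
(e_2-e_1)\iota&\equiv\lambda^{-3/2}\big[8t_3t_4(t_1+t_2)+O(s^2)\big]J_1\iota \pmod{J_3\iota,\,J_4\iota}. \label{amp2}
\end{align}
Both brackets are non-zero for large $s$, since $t_4<0<t_3$.

By (\ref{HE}), the arc on $\{1,2\}$ comes with $e_3-e_4$, and the arc on $\{3,4\}$ with $e_1-e_2$. Equation (\ref{amp1}) shows that the first term overlaps the line (\ref{line}) with $a=1$. Equation (\ref{amp2}) shows that the second is not contained in the sum of its two lines. So for large $s$ the constraint has non-zero amplitude for each of
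\f
(j_1,j_2)\to(j_1-\tfrac12,\,j_2+\tfrac12),\qquad (j_3,j_4)\to(j_3+\tfrac12,\,j_4-\tfrac12). \label{moves}
\ff
After the first change, the fourth spin is still the sum of the others and the volume vanishes. After the second it is one less than that sum. There are then two intertwiners. By (\ref{q}), restricted to $\sum t_ac_a=0$, the eigenvalues of $Q$ on them are $\pm4\sqrt{j_1j_2j_3(j_1+j_2+j_3)}$ in terms of the new spins. The volume is thus a non-zero multiple of the identity.

\subsection{The chain}

Take $s$ a large integer, and for $0\leq r\leq\ell$ define two assignments of spins to $p_r$,
\f
\beta_r=\big(s,\ (2r+2)s\big),\qquad \alpha_r=\beta_r+(\tfrac12,-\tfrac12).
\ff
The spins $(\alpha_{k-1},\beta_k)$ at $v_k$ are of the kind just solved. Call their intertwiner $\iota_k$. The two changes (\ref{moves}) lead to $(\beta_{k-1},\beta_k)$ and to $(\alpha_{k-1},\alpha_k)$. Let $\iota_k^\beta$ and $\iota_k^\alpha$ be the normalized intertwiners that the constraint produces in these two cases.

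In $\Phi_r$, put the spins $\alpha$ on everything to the left of the arc and $\beta$ on everything to its right. Put $\iota_k^\alpha$ at $v_k$ for $k\leq r$, and $\iota_k^\beta$ for $k>r$. The four outer nodes see $\alpha_0$ and $\beta_\ell$ for every $r$, so the rest of the graph can be labeled once and for all. For example, give the six outer links a common large integer spin, increased by $1/2$ on the link between the two ends of $p_0$.

Let $B_k$ be the bare state with the labels $\alpha$ to the left of $v_k$, the labels $\beta$ to its right, and $\iota_k$ at $v_k$. The Lorentzian term removes two arcs, so it annihilates every $\Phi_r$. The node $v_k$ can remove the arc only from $\Phi_{k-1}$ and $\Phi_k$. Because $\iota_k$ is unique,
\f
H_{v_k}^\dagger\Psi=(a_kz_{k-1}+b_kz_k)\,B_k ,
\ff
and $a_k,b_k\neq0$ by (\ref{moves}). The outer nodes can remove no arc. So (\ref{chain}) is a solution exactly when $z_k=-a_kz_{k-1}/b_k$ for all $k$, which proves Result 3.

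In particular, the restriction of $\Psi$ to the children of one node, as defined in \cite{tv}, violates the constraint at the next node of the chain. Repairing this violates it at the one after, and so on to the end.

\section{Can the conclusion be avoided?}

\subsection{Segments of vanishing spin}

In \cite{qsd1} a segment of spin zero is deleted, which leaves a kink at a foot. A graph without kinks can therefore only come from parents that lost no segment. On states whose segments all have spin at least $2$, no segment vanishes at an intermediate step either. For these states our equations coincide with those in which such segments are deleted. This covers Result 3.

The maps $S^{\pm1}$ do not lead far out of this range. They are built from node operators, removals, and additions of private arcs. Under any sequence of these, each link retains one of its original segments, with its spin. For a removal at $v$ deletes only the segment next to $v$. The last original segment ends, on the far side, at a node $w$ or at an arc private to $w$, and $v$ can remove neither.

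On a state with at most $m$ arcs, no step in $S^{\pm1}$ has more than $m$ arcs. Hence every final spin is within $m/2$ of an initial spin on the same link. In particular, spins at least $2+m/2$ are taken to spins at least $2$. The correspondence of Result 2(a) thus holds for such states with either convention.

\subsection{Non-normalizable solutions}

Suppose that all nodes are absorbing. The bound just found shows that, on states with at most $m$ arcs, the matrices of $P_v$, $P_v^0$ and $S_v^{\pm1}$ have finitely many entries in each row and column. They therefore act on arbitrary infinite sums of spin networks. We have $H_v^\dagger P_v=0$, and by (\ref{P}) the operator $1-P_v$ is a matrix of the same kind times $H_v^\dagger$. The analogous statements hold for $P_v^0$. So Result 2(a) extends to all distributional solutions with a bounded number of arcs. In the Euclidean theory these operators preserve the number of arcs, and no bound is needed.

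This gives a full description of the solutions with one arc, which are the kind considered in \cite{tv}. Let $T$ be a spin network with one arc and let $P=\prod P_v$. Then $PT-T$ is a finite sum of states with a private arc at one of the nodes that can remove the arc of $T$. There are at most two such nodes.

It follows that the coefficients of the states with a shared arc can be prescribed freely. If they are not square summable the solution is not normalizable, as anticipated in \cite{tv}. It also follows that every solution $\sum c_TT$ equals the locally finite sum $\sum c_T\,PT$. Thus every solution with one arc, including (\ref{chain}), is a superposition of solutions confined to two adjacent nodes. In the interior of the chain their private arcs cancel. The ordering of the $\kappa$'s plays no role in these statements.

\subsection{Superselection, the inner product and the energy}

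Two escapes suggested in \cite{smolin} are a superselection rule and a different physical inner product. One might hope in this way to keep the propagating solutions and discard the bare ones.

On the graphs covered by section 3, this cannot be done among the finite solutions while retaining the local observables. By completeness, a subspace that is invariant under them and contains one non-zero solution in a sector contains all solutions in that sector. The null space of a positive semidefinite inner product is such a subspace, provided the local observables have adjoints. Within a sector, then, either all solutions are null or none is.

This bears on the energy. The weaves of mass $+M$ and $-M$ in \cite{smolin} are bare states with the same graph and spins. Closed off in the same way outside any finite radius, they lie in one sector. If any solution in that sector is retained, both weaves are. The condition on the fall off of the extrinsic curvature, left open in \cite{smolin}, does not separate them when that curvature is represented by Thiemann's $\kappa_a$. This operator adds an arc, so its expectation value in a bare state is zero.

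These statements concern finite radius, and we have not constructed the limit at spatial infinity. They do not conflict with the positivity theorem of \cite{qsd6}, which uses a different energy operator and an additional restriction on the states.

\section{Concluding remarks}

Non-unique parentage produces exact $SU(2)$ solutions that extend over any distance. On the graphs treated here, it nevertheless leaves a theory whose solutions are obtained by a nearest neighbor map from those of mutually independent node constraints. Solutions may be entangled over long distances, as states of independent systems may be, but all of them are generated by local Dirac observables. The existence of propagating solutions is therefore too weak a test of whether a constraint has the rigidity of the classical one. Whether a complete set of local observables exists is a sharper test.

We have not proved that no classical limit of any kind exists, and Result 2 leaves four cases open. The first is that of large clusters containing nodes that are not absorbing. The second is that of spins near zero when vanishing segments are deleted; in particular, our proof of completeness uses the convention that they are kept. The third is that of Lorentzian solutions with unboundedly many arcs. The fourth is the unsymmetrized ordering of $\kappa_a\kappa_b$ in \cite{qsd1}, for states with two or more arcs. With that ordering $e_k^0$ survives, multiplied by a commutator of two $\kappa$'s. Our proof extends to it if every intertwiner annihilated by all the $\epsilon_p\cdot e^i$ is also annihilated by all the $\epsilon_p\cdot e^0$, since (\ref{H}) then holds on gauge invariant states. We have not established this property.

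\begin{thebibliography}{99}

\bibitem{torre} C. G. Torre, Gravitational observables and local symmetries, Phys. Rev. D 48 (1993) R2373.

\bibitem{smolin} L. Smolin, The classical limit and the form of the hamiltonian constraint in non-perturbative quantum general relativity, gr-qc/9609034.

\bibitem{qsd1} T. Thiemann, Quantum spin dynamics (QSD), Class. Quantum Grav. 15 (1998) 839, gr-qc/9606089.

\bibitem{qsd2} T. Thiemann, Quantum spin dynamics (QSD) II, Class. Quantum Grav. 15 (1998) 875, gr-qc/9606090.

\bibitem{neville} D. E. Neville, Long range correlations in quantum gravity, gr-qc/9803066.

\bibitem{mv} M. Varadarajan, Propagation in polymer parameterised field theory, Class. Quantum Grav. 34 (2017) 015012; On quantum propagation in Smolin's weak coupling limit of 4d Euclidean gravity, Phys. Rev. D 100 (2019) 066018, arXiv:1904.02247.

\bibitem{tv} T. Thiemann and M. Varadarajan, On propagation in loop quantum gravity, Universe 8 (2022) 615, arXiv:2112.03992.

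\bibitem{atz} E. Alesci, T. Thiemann and A. Zipfel, Linking covariant and canonical LQG: new solutions to the Euclidean scalar constraint, arXiv:1109.1290.

\bibitem{guedes} T. L. M. Guedes, G. A. Mena Marug\'an, M. M\"uller and F. Vidotto, Taming Thiemann's Hamiltonian constraint in canonical loop quantum gravity: reversibility, eigenstates and graph-change analysis, arXiv:2412.20272.

\bibitem{perez} A. Perez, On the regularization ambiguities in loop quantum gravity, Phys. Rev. D 73 (2006) 044007, gr-qc/0509118.

\bibitem{algebra} For Schur's lemma in countable dimension, see N. R. Wallach, \emph{Real Reductive Groups I}, section 0.5. For the density theorem, see N. Jacobson, \emph{Basic Algebra II}, chapter 4.

\bibitem{qsd6} T. Thiemann, QSD VI: Quantum Poincar\'e algebra and a quantum positivity of energy theorem for canonical quantum gravity, gr-qc/9705020.

\end{thebibliography}

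\end{document}
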